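\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.15in,textheight=8.6in,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Optimal estimates for Lorentzian $\sigma_k$ equations]
{Optimal Universal Estimates and the Full Liouville Dichotomy
for Lorentzian $\sigma_k$ Curvature Equations}
\author{Claude}
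\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B53, 35J60, 35D40, 53C50}
\keywords{Lorentz--Minkowski space, prescribed curvature, Liouville theorem,
sharp gradient estimate, two-point maximum principle}

\begin{document}
\begin{abstract}
We determine, for all $1\le k\le n$ and $p>0$, when the equation
$\sigma_k(A[u])=u^p$ has a nonzero nonnegative entire admissible solution in
Lorentz--Minkowski space: this happens exactly when $n>2k$ and
$p>k(n+2)/(n-2k)$. In that range we find the best constants in the universal
bounds for the height and the Lorentz factor. One radial solution $U_*$ attains
both, the function $U_*^{-1}\circ u$ is $1$-Lipschitz for every nonzero solution
$u$, and only translates of $U_*$ reach the maximal height. The results hold for
viscosity solutions that are only assumed to be weakly spacelike. The proof
compares solutions with radial profiles through a two-point maximum principle.
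It uses no integral estimates for nonradial solutions and no blow-up analysis,
and it treats the subcritical and critical exponents together.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Fix integers $1\le k\le n$ and a real number $p>0$. We work in Lorentz--Minkowski
space $\R^{n,1}$ with metric $|\mathrm dx|^2-\mathrm dt^2$. If $u\in C^2(\R^n)$
and $|Du|<1$, the graph of $u$ has Lorentz factor, metric, second fundamental
form, and shape operator
\[
 W=(1-|Du|^2)^{-1/2},\qquad g_{ij}=\delta_{ij}-u_iu_j,\qquad
 h_{ij}=-Wu_{ij},\qquad A[u]=g^{-1}h.
\]
Let $\sigma_j$ be the $j$th elementary symmetric function of the eigenvalues, and
let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be the G{\aa}rding cone. We study
\begin{equation}\label{eq:main}
 \sigma_k(A[u])=u^p\quad\text{in }\R^n,\qquad u\ge0,\qquad
 \lambda(A[u])\in\overline{\Gamma_k}.
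\end{equation}
By a \emph{solution} we mean a $1$-Lipschitz viscosity solution, as in
Definition~\ref{def:visc}. Every $C^2$ solution with $|Du|<1$ is one. When
$n>2k$, put
\[
 \gamma=\frac{n-2k}{k},\qquad p_*=\frac{n+2}{\gamma}=\frac{k(n+2)}{n-2k}.
\]

For $k=1$, equation \eqref{eq:main} is $\operatorname{div}(WDu)+u^p=0$. Its radial
solutions were studied by Bonheure, De Coster, and Derlet~\cite{BDD} and by
Azzollini~\cite{Azz}, who obtained existence for $p>p_*$. Luo~\cite{Luo} proved
uniqueness of the least-energy solution. Ma, Wu, Wu, and Yu~\cite{MWWY} showed
that strictly spacelike $C^2$ solutions vanish if $n\ge3$ and $1\le p\le p_*$, or
if $n=2$ and $p\ge1$. They also proved universal bounds for $u$ and $W$ when
$p\ge1$.

The closest earlier work is that of Shi and Zhang~\cite{SZ}, whose sign
conventions we follow. For strictly spacelike $C^2$ solutions, they proved
universal bounds for $u$ and $W$ when $2\le k<n$ and $p\ge k$. They proved the
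Liouville theorem when $2\le k<n/2$ and $k\le p\le p_*$, and also when
$2\le k<n$ and $p=k$. At the critical exponent in high dimensions, both
\cite{MWWY} and \cite{SZ} combine integral identities with bubble analysis and a
count of concentration cores. For the Euclidean equation $\sigma_k(-D^2u)=u^p$,
the optimal Liouville theorem and the critical classification are due to Dai, Fu,
Gui, and Qin~\cite{DFGQ}.

These results leave open the range $0<p<k$, the range $n\le2k$ in general, and
the sharpness of $p_*$ for $k\ge2$. They also do not identify the best constants
in the universal bounds, even for $k=1$. The following two theorems settle these
questions.

\begin{theorem}[Optimal universal estimates]\label{thm:optimal}
Let $n>2k$ and $p>p_*$. There is a number $a_*=a_*(n,k,p)>0$ with the following
properties.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has a positive radial $C^2$ solution with
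central value $a$ if and only if $0<a\le a_*$. The solution $U_*(|x|)$ with
central value $a_*$ is strictly decreasing, and $r^\gamma U_*(r)$ has a finite
positive limit as $r\to\infty$.
\item[(ii)] Every solution $u\not\equiv0$ satisfies $0<u\le a_*$ and
\begin{equation}\label{eq:two-point}
 \bigl|U_*^{-1}(u(x))-U_*^{-1}(u(x'))\bigr|\le|x-x'|\qquad(x,x'\in\R^n).
\end{equation}
In particular, wherever $u$ is differentiable,
\begin{equation}\label{eq:gradient}
 |Du|\le|U_*'|\bigl(U_*^{-1}(u)\bigr),\qquad
 W\le W_*:=\max_{r\ge0}\bigl(1-U_*'(r)^2\bigr)^{-1/2}<\infty.
\end{equation}
\item[(iii)] If a solution satisfies $u(x_0)=a_*$, then $u(x)=U_*(|x-x_0|)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Liouville dichotomy]\label{thm:liouville}
Let $1\le k\le n$ and $p>0$. Equation \eqref{eq:main} has a solution
$u\not\equiv0$ if and only if $n>2k$ and $p>p_*$.
\end{theorem}

Since $U_*$ is a solution, neither $a_*$ nor $W_*$ can be lowered. Part~(i)
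identifies $a_*$ as the unique threshold of a radial shooting problem. We have no
closed formula for it, but \eqref{eq:a-lower} gives an explicit lower bound. The
nonradial supercritical solutions are not classified here.

\begin{corollary}[Complete immersed hypersurfaces]\label{cor:geometric}
Let $\Sigma^n$ be a connected complete $C^2$ spacelike immersed hypersurface of
$\R^{n,1}$, without boundary, contained in $\{t\ge0\}$. Suppose that
$\lambda(A)\in\overline{\Gamma_k}$ and $\sigma_k(A)=t^p$, with the sign convention
above. If $n\le2k$, or if $n>2k$ and $p\le p_*$, then $\Sigma$ is the hyperplane
$\{t=0\}$. Otherwise $t\le a_*$ and $W\le W_*$ on $\Sigma$.
\end{corollary}

The proof does not rely on the theorems of \cite{MWWY,SZ,DFGQ}. We take a radial
profile $U$ that reaches zero at a finite radius and show that $U^{-1}\circ u$ is
$1$-Lipschitz. We then lower $U(0)$ for as long as the profile keeps reaching
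zero. At a maximum of the two-point function, the curvatures of the level sets at
the two points are related by a Riccati equation. For $k\ge2$, the required
invariance under this equation comes from an inequality in $\Gamma_k$ and from a
convexity property of the profiles. The exponent $p_*$ enters only through the
radial equation.

Gradient bounds by comparison with a model solution go back to Modica~\cite{Mod}.
The two-point function below is of the type used by Andrews and Xiong~\cite{AX},
and doubling of variables for Lipschitz estimates is due to Ishii and
Lions~\cite{IL}. For semilinear equations, sharp one-point comparisons with
rotationally symmetric models appear in \cite{EM}, and \cite{NLS} bounds the
height and gradient of entire solutions of the planar cubic Schr\"odinger
equation by those of the ground state. Lu~\cite{Lu} gave a maximum-principle
approach to subcritical Lane--Emden estimates.

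Sections~\ref{sec:prelim} and~\ref{sec:cone} contain the preliminaries and the
algebraic inequality. Section~\ref{sec:radial} studies the radial profiles, and
Section~\ref{sec:two} proves the two-point estimate. The main results are deduced
in Section~\ref{sec:completion}.

\section{Geometric and algebraic preliminaries}\label{sec:prelim}

\subsection{The admissible cone}
We use the following standard facts; see \cite{CNS,Wang}. If $\lambda\in\Gamma_k$,
then deleting an entry gives an element of $\Gamma_{k-1}$, and
$\partial\sigma_k/\partial\lambda_i>0$. If $\lambda\in\overline{\Gamma_k}$ and
$\sigma_k(\lambda)>0$, then $\lambda\in\Gamma_k$. The normalized functions
$e_j=\sigma_j/\binom dj$ on $\R^d$ satisfy Newton's inequality
$e_{j-1}e_{j+1}\le e_j^2$ everywhere. On $\Gamma_j$ they satisfy Maclaurin's
inequalities $e_1\ge e_2^{1/2}\ge\dots\ge e_j^{1/j}$.

We identify a vector with the corresponding diagonal matrix. For $c\ge0$, define
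sets of symmetric matrices by
\[
 \K(c)=\{S\in\overline{\Gamma_k}:\sigma_k(S)\ge c\},\qquad
 \K^\circ(c)=\{S\in\Gamma_k:\sigma_k(S)>c\}.
\]
Both sets are preserved by adding a positive semidefinite matrix.

\subsection{Viscosity solutions}
For $|\xi|<1$ and a symmetric matrix $M$, put
\[
 S(\xi,M)=-Wg^{-1/2}Mg^{-1/2},\qquad W=(1-|\xi|^2)^{-1/2},\quad g=\Id-\xi\otimes\xi.
\]
The matrix $S(Du,D^2u)$ is similar to $A[u]$, and $S$ is decreasing in $M$.

\begin{definition}\label{def:visc}
A $1$-Lipschitz function $u:\R^n\to[0,\infty)$ is a \emph{solution} of
\eqref{eq:main} if the following hold whenever $\phi$ is $C^2$ near $x$ and
$|D\phi(x)|<1$.
\begin{enumerate}
\item[(V1)] If $u-\phi$ has a local minimum at $x$, then
$S(D\phi(x),D^2\phi(x))\in\K(u(x)^p)$.
\item[(V2)] If $u-\phi$ has a local maximum at $x$, then
$S(D\phi(x),D^2\phi(x))\notin\K^\circ(u(x)^p)$.
\end{enumerate}
\end{definition}

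By monotonicity, strictly spacelike $C^2$ solutions satisfy (V1) and (V2). Both
conditions are closed in $(u,D\phi,D^2\phi)$. They therefore extend to the
elements $(\xi,M)$ with $|\xi|<1$ of the closed semijets $\bar J^{2,-}u(x)$ and
$\bar J^{2,+}u(x)$, respectively. For the same reason they are stable under
locally uniform limits; see \cite[Sections 2 and 6]{CIL}. In particular, any
sequence of translates of a bounded solution has a subsequence converging locally
uniformly to a solution.

\subsection{Radial graphs}
Put $\psi(y)=y/\sqrt{1+y^2}$. Let $V(r)$ be a radial function with $V'=-\psi(y)$,
where $y\in C^1$ and $y(0)=0$. Then $V(|x|)$ is $C^2$, its Lorentz factor is
$\sqrt{1+y^2}$, and its principal curvatures are $(y',y/r,\dots,y/r)$. For
$1\le j\le n$,
\begin{equation}\label{eq:umbilic}
 \sigma_j(\lambda,\mu,\dots,\mu)
 =\binom{n-1}{j-1}\mu^{j-1}\Bigl(\lambda+\frac{n-j}{j}\mu\Bigr).
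\end{equation}
Thus $\mu>0$ and $\sigma_k>0$ imply that this vector belongs to $\Gamma_k$. Also,
\begin{equation}\label{eq:radial-sigma}
 \sigma_k(A[V])=\frac{(r^{n-k}y^k)'}{c_nr^{n-1}},\qquad
 c_n=k\binom{n-1}{k-1}^{-1}.
\end{equation}

\subsection{Positivity and a first height bound}
The next comparison function combines the roles of the hyperbolic cap and the
exterior barrier in \cite{SZ}.

\begin{lemma}\label{lem:height}
If \eqref{eq:main} has a solution $u\not\equiv0$, then $n>2k$ and $0<u\le C(n,k,p)$.
\end{lemma}

\begin{proof}
Let $b=u(x_0)>0$ and $r=|x-x_0|$. Since $u$ is $1$-Lipschitz, $u\ge(b-r)_+$.
Define $y_b\ge0$ by
\[
 r^{n-k}y_b(r)^k=c_n\int_0^rt^{n-1}(b-t)_+^p\dd t .
\]
For $0<\eps<1$ and $L>0$, set
$V(x)=\int_r^L\psi\bigl((1-\eps)e^{-\eps t}y_b(t)\bigr)\dd t$.
By \eqref{eq:radial-sigma}, $\sigma_k(A[V])<(b-r)_+^p\le u^p$ at every point.
Hence (V1) excludes an interior minimum of $u-V$ in $B_L(x_0)$. Since $u\ge0=V$
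on the boundary, $u\ge V$ in the ball. Letting $\eps\to0$ and $L\to\infty$ gives
\begin{equation}\label{eq:minorant}
 u(x)\ge\int_{|x-x_0|}^\infty\psi(y_b(t))\dd t>0 .
\end{equation}
For $t\ge b$, the function $y_b(t)$ is a positive multiple of $t^{1-n/k}$. The
integral is therefore finite only if $n>2k$. Finally,
$y_b(bs)=b^{1+p/k}y_1(s)$, so \eqref{eq:minorant} at $x=x_0$ reads
\[
 1\ge\int_0^\infty\psi\bigl(b^{1+p/k}y_1(s)\bigr)\dd s .
\]
The right side tends to infinity with $b$, by monotone convergence. This bounds
$b$.
\end{proof}

From now on we assume $n>2k$.

\section{A transverse estimate in the admissible cone}\label{sec:cone}

For $\Lambda=(\lambda,b_2,\dots,b_n)\in\R^n$, define
\[
 F(\Lambda)=\frac{\partial\sigma_k}{\partial\lambda}(\Lambda),\qquad
 Q(\Lambda)=\sum_{i=2}^n\frac{\partial\sigma_k}{\partial b_i}(\Lambda)\,b_i^2 .
\]
The next lemma compares these quantities with their values when all $b_i$ are
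equal. Related uses of Newton's inequality for the deleted vector appear in
\cite{DFGQ,SZ}.

\begin{lemma}\label{lem:cone}
Let $\Lambda=(\lambda,b_2,\dots,b_n)\in\Gamma_k$ and
$\Lambda_0=(\lambda,\mu,\dots,\mu)$, where $\mu>0$ and
$\sigma_k(\Lambda_0)=\sigma_k(\Lambda)$. Then $Q(\Lambda)>0$,
$F(\Lambda)\ge F(\Lambda_0)$, and
\begin{equation}\label{eq:cone}
 Q(\Lambda)-Q(\Lambda_0)\ge\frac{k\lambda^2}{n-k}\bigl(F(\Lambda)-F(\Lambda_0)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $s_j=\sigma_j(b_2,\dots,b_n)$, $F=F(\Lambda)=s_{k-1}>0$, and
$f=\sigma_k(\Lambda)=\lambda F+s_k>0$. We first show that
\begin{equation}\label{eq:two-bounds}
 F\ge F(\Lambda_0),\qquad s_1\ge(n-1)\mu .
\end{equation}
For $k=1$, both are equalities. For $k\ge2$, define $\bar\mu>0$ by
$F=\binom{n-1}{k-1}\bar\mu^{k-1}$. Maclaurin's inequalities give
$s_1\ge(n-1)\bar\mu$ and $s_k\le\binom{n-1}{k}\bar\mu^k$; the latter is trivial if
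$s_k\le0$. Hence $\sigma_k(\lambda,\bar\mu,\dots,\bar\mu)\ge f=\sigma_k(\Lambda_0)>0$.
By \eqref{eq:umbilic}, this forces $\bar\mu\ge\mu$, and \eqref{eq:two-bounds}
follows. In particular, some $b_i$ is nonzero, so $Q(\Lambda)>0$.

The identity $\sum_ib_i^2\,\partial s_j/\partial b_i=s_1s_j-(j+1)s_{j+1}$, for
$j=k$ and $j=k-1$, gives
\[
 Q(\Lambda)=s_1f-k\lambda s_k-(k+1)s_{k+1}.
\]
Newton's inequality in $\R^{n-1}$ states that $(k+1)s_{k+1}\le cs_k^2/F$, where
$c=k(n-k-1)/(n-k)\ge0$. Substituting $s_k=f-\lambda F$ and using $k-c=k/(n-k)$,
we obtain
\[
 Q(\Lambda)-\frac{k\lambda^2}{n-k}F
 \ge f\Bigl(s_1+(2c-k)\lambda-\frac{cf}{F}\Bigr).
\]
Equality holds for $\Lambda_0$. The right side is nondecreasing in $s_1$ and in
$F$, so \eqref{eq:two-bounds} proves \eqref{eq:cone}.
\end{proof}

\section{Radial profiles and the threshold height}\label{sec:radial}

\subsection{A deformation of the radial equation}
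To obtain strict barriers, we raise the dimension slightly in the radial equation.
For a real number $N\in[n,n+1]$, put
\[
 \theta=\frac{n-k}{N-k}\le1,\qquad
 \omega=\frac{k}{N-k}=\frac{k\theta}{n-k},\qquad c_N=\theta^{k-1}c_n .
\]
For $a>0$, define $U=U_{a,N}$ and $y\ge0$ by
\begin{equation}\label{eq:ode}
 U(0)=a,\qquad U'=-\psi(y),\qquad
 m(r):=r^{N-k}y^k=c_N\int_0^rt^{N-1}U_+(t)^p\dd t .
\end{equation}
The last equation says that
$y/r=\bigl(c_N\int_0^1t^{N-1}U_+(rt)^p\dd t\bigr)^{1/k}$. The contraction principle
therefore gives a unique solution near $r=0$. For $r>0$, the system for $(U,m)$ is
smooth while $U>0$. The function $U$ is strictly decreasing, and $m$ is constant
once $U$ has reached zero. Since $|U'|<1$, there is a unique solution on
$[0,\infty)$. By uniqueness and the Arzel\`a--Ascoli theorem, $U$ and $y/r$ are
continuous in $(r,a,N)$.

Let $R=R(a,N)\in(0,\infty]$ be the zero of $U$, with $R=\infty$ if $U>0$
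everywhere. The set $\{(a,N):R<\infty\}$ is open, and $R$ is continuous on it.
On $(0,R)$, formula \eqref{eq:umbilic} gives
\begin{equation}\label{eq:model}
 \sigma_k(y',\mu,\dots,\mu)=U^p,\qquad \mu=\frac{y}{\theta r}.
\end{equation}

Let a dot denote $r\,\mathrm d/\mathrm dr$. On $(0,R)$, set
\[
 W=\sqrt{1+y^2},\qquad \ell=\frac{\dot y}{y},\qquad
 X=\frac{\dot m}{m}=\frac k\omega(1+\omega\ell),\qquad
 \zeta=-\frac{p\dot U}{U}=\frac{pr\psi(y)}{U}.
\]
Since $X=U(r)^p/\int_0^1t^{N-1}U(rt)^p\dd t$, we have $0<X<N$, that is,
$-1/\omega<\ell<1$. The functions $(X,\ell,\zeta)$ extend continuously to $r=0$
with values $(N,1,0)$. In particular, $y$ is $C^1$ up to $r=0$, with $y'(0)>0$.
If $N=n$ and $R=\infty$, then $U(|x|)$ is thus a positive $C^2$ solution of
\eqref{eq:main}. Logarithmic differentiation gives
\begin{equation}\label{eq:system}
 \dot X=X(N-\zeta-X),\qquad
 \dot\zeta=\zeta\Bigl(1+\frac{\ell}{W^2}+\frac\zeta p\Bigr).
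\end{equation}

\begin{lemma}\label{lem:large}
For each $\eta\in(0,1)$, we have $\min_{[\eta a,2a]}y\to\infty$ as $a\to\infty$,
uniformly in $N$. Moreover, $R(a,N)<2a$ for all large $a$, uniformly in $N$.
\end{lemma}

\begin{proof}
Since $U\ge a-r$, we have $m(r)\ge ca^{N+p}$ for $r\ge\eta a$, with
$c=c(n,k,p,\eta)>0$. Hence $y^k\ge2^{k-N}ca^{p+k}$ on $[\eta a,2a]$. Taking
$\eta=1/2$ gives $U(2a)\le a-\int_{a/2}^{2a}\psi(y)\dd r<0$ for large $a$.
\end{proof}

\subsection{A convexity property}

\begin{proposition}\label{prop:convex}
Fix $N$ and $a_1>0$, and suppose that $R(a,N)<\infty$ for all $a\ge a_1$. Then,
for each $a\ge a_1$, the function $y^{-\omega}$ is convex on $(0,R)$; that is,
\begin{equation}\label{eq:convex}
 yy''\le(1+\omega)(y')^2\qquad\text{on }(0,R).
\end{equation}
\end{proposition}

\begin{proof}
Put $\beta=k+\omega$ and $\Xi=\zeta-k+\beta\ell$. The first equation in
\eqref{eq:system} becomes $\dot\ell=(1+\omega\ell)(\ell-\Xi/\omega)$. Therefore
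\[
 \frac{r^2}{y^2}\bigl(yy''-(1+\omega)(y')^2\bigr)
 =\dot\ell-\ell-\omega\ell^2=-\frac{1+\omega\ell}{\omega}\,\Xi ,
\]
and it suffices to prove $\Xi>0$. We have $\Xi(0)=\omega>0$. As $r\to R$, the
function $\ell$ is bounded and $\zeta\to\infty$, locally uniformly in $a$. Hence
$\min_{[0,R)}\Xi$ is attained and is continuous in $a\in[a_1,\infty)$. By
\eqref{eq:system},
\begin{equation}\label{eq:Xi}
 \dot\Xi=G+\Bigl(1-\frac{\beta(1+\omega\ell)}{\omega}\Bigr)\Xi,\qquad
 G=k+\omega\beta\ell^2+\frac{\zeta^2}{p}+\frac{\zeta\ell}{W^2}.
\end{equation}

\smallskip\noindent
\emph{Step 1: the minimum is positive for large $a$.}
At a first zero of $\Xi$, we have $G\le0$. Thus $\ell<0$ and
$\zeta=k+\beta|\ell|$, and $W^2<p|\ell|/\zeta<p/k$. On the other hand,
$pr>\zeta U>k(a-r)$, so $r>ka/(p+k)$. For large $a$, this contradicts
Lemma~\ref{lem:large}.

\smallskip\noindent
\emph{Step 2: the minimum is never zero.}
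Otherwise there is $r\in(0,R)$ at which $\Xi=\dot\Xi=0$ and $\ddot\Xi\ge0$. At this
point $G=0$ and $\ddot\Xi=\dot G$. Moreover, $\tau=-\ell$ lies in $(0,1/\omega)$,
and
\[
 \dot\tau=\tau(1-\omega\tau)>0,\qquad \dot W<0 .
\]
Near this point, write
\[
 \frac{G}{\zeta\tau}
 =\frac{k+\omega\beta\tau^2}{\zeta\tau}+\frac{\zeta}{p\tau}-\frac1{W^2}.
\]
Because $\Xi=\dot\Xi=0$, we may substitute $\zeta=k+\beta\tau$ when taking one
derivative. The second term is then decreasing in $\tau$. So is the first, since
\[
 \frac{\mathrm d}{\mathrm d\tau}\,\frac{k+\omega\beta\tau^2}{k\tau+\beta\tau^2}
 =\frac{k\beta\tau(\omega\tau-2)-k^2}{(k\tau+\beta\tau^2)^2}<0 .
\]
The last term decreases because $\dot W<0$. Thus $\dot G<0$, a contradiction.

The intermediate value theorem now gives $\min\Xi>0$ for all $a\ge a_1$.
\end{proof}

\subsection{The threshold height}
Define
\[
 a_*=\sup\bigl(\{0\}\cup\{a>0:R(a,n)=\infty\}\bigr).
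\]
This number is finite by Lemma~\ref{lem:large}. If $a_*>0$, then $R(a_*,n)=\infty$,
since the condition $R<\infty$ is open. In that case we write $U_*=U_{a_*,n}$.

\begin{proposition}\label{prop:threshold}
If $p\le p_*$, then $a_*=0$. If $p>p_*$, then
\begin{equation}\label{eq:a-lower}
 a_*^{1+p/k}\ge\binom nk^{1/k}\frac{(n-2k)(p-p_*)}{n(n+2)}>0,
\end{equation}
and $r^\gamma U_*(r)$ has a finite positive limit as $r\to\infty$.
\end{proposition}

\begin{proof}
Throughout this proof $N=n$, so $1/\omega=\gamma+1$.

\smallskip\noindent
\emph{Step 1: decay at the threshold.}
Suppose $a_*>0$. Apply Proposition~\ref{prop:convex} for $a>a_*$ and let
$a\downarrow a_*$. It follows that $y^{-\omega}$ is convex on $(0,\infty)$ for the
profile $U_*$. Since $U_*>0$, we have $\liminf_{r\to\infty}y=0$. Thus $y^{-\omega}$
is unbounded at infinity, and by convexity it grows at least linearly. Hence
$y\le Cr^{-\gamma-1}$ for large $r$, and the increasing function $m$ has a finite
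positive limit. By \eqref{eq:ode}, $U_*\to0$, and $r^{\gamma+1}y$ has a finite
positive limit. Integration gives the stated asymptotics of $U_*$.

\smallskip\noindent
\emph{Step 2: two Pohozaev identities.}
For any $a>0$, put $\chi=1-X/n\in(0,1)$ and $T=y/(1+W)$ on $(0,R)$. Then
\[
 \ell=1-\frac{n\chi}{k},\qquad
 1+X+\ell=\gamma\bigl(p_*-(p_*+1)\chi\bigr),\qquad
 \psi(y)=\Bigl(1+\frac1W\Bigr)T .
\]
From \eqref{eq:system} we get $(m\chi)^{\displaystyle\cdot}=m(1-\chi)\zeta$, and hence
\begin{align*}
 (Um\chi)^{\displaystyle\cdot}&=rm\psi(y)\bigl(p-(p+1)\chi\bigr),\\
 (rmT)^{\displaystyle\cdot}&=rmT\,(1+X+\ell/W),\\
 (rm\psi(y))^{\displaystyle\cdot}&=rm\psi(y)\,(1+X+\ell/W^2).
\end{align*}
Define
\[
 \mathcal P=\frac2\gamma rmT-Um\chi,\qquad
 \mathcal Q=prm\psi(y)-(n+2)Um\chi=Um\bigl(\zeta-(n+2)\chi\bigr).
\]
Both functions vanish at $r=0$, and the preceding formulas give
\begin{align}
 \dot{\mathcal P}&=rmT\Bigl[\Bigl(1+\frac1W\Bigr)(p_*-p)(1-\chi)
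   +\frac1\gamma\Bigl(1-\frac1W\Bigr)(1+X-\ell)\Bigr],\label{eq:P}\\
 \dot{\mathcal Q}&=rm\psi(y)\bigl[-\gamma(p-p_*)\chi-p\ell(U')^2\bigr].\label{eq:Q}
\end{align}

\smallskip\noindent
\emph{Step 3: the case $p\le p_*$.}
Since $X>0$ and $\ell<1$, equation \eqref{eq:P} gives $\dot{\mathcal P}>0$. If
$a_*>0$, then $\mathcal P$ is positive and increasing on $(0,\infty)$ for the
profile $U_*$. But Step~1 gives $\mathcal P\le Cry\to0$. Thus $a_*=0$.

\smallskip\noindent
\emph{Step 4: the case $p>p_*$.}
Set $\eta=(n-2k)(p-p_*)/(np)$. Since $-\ell<n\chi/k$, equation \eqref{eq:Q} gives
$\dot{\mathcal Q}<0$ wherever $(U')^2\le\eta$. Suppose that $(U')^2\le\eta$ on
$[0,r]$, where $r<R$. Then $\mathcal Q(r)<0$, so $\zeta(r)<n+2$. Also
$(y/r)^k\le a^p/\binom nk$ by \eqref{eq:ode}. Consequently, at $r$,
\[
 (U')^2\le\frac yr\cdot\frac{\zeta U}{p}
 \le\frac{n+2}{p}\binom nk^{-1/k}a^{1+p/k}.
\]
If the right side is less than $\eta$, continuity shows that $(U')^2<\eta$ and
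$\zeta<n+2$ throughout $(0,R)$. Since $\zeta\to\infty$ at a finite $R$, we obtain
$R(a,n)=\infty$. This proves \eqref{eq:a-lower}.
\end{proof}

\section{The two-point estimate}\label{sec:two}

In this section $N>n$, so $\theta<1$.

\subsection{Invariance under the Riccati equation}
The principal curvatures of parallel hypersurfaces in $\R^n$ satisfy
$\kappa'=-\kappa^2$. The next lemma allows the coefficient to be slightly smaller
than one.

\begin{lemma}\label{lem:riccati}
Suppose that $U=U_{a,N}$ satisfies \eqref{eq:convex}. Let $0<s<t<R$ and
$\theta_1>\theta$. Let $\kappa_2,\dots,\kappa_n$ solve
$\kappa_i'=-\theta_1\kappa_i^2$ on $[s,t]$, and put
\[
 \Lambda(r)=\bigl(y'(r),\,y(r)\kappa_2(r),\dots,y(r)\kappa_n(r)\bigr).
\]
If $\Lambda(t)\in\K(U(t)^p)$, then $\Lambda(s)\in\K^\circ(U(s)^p)$.
\end{lemma}

\begin{proof}
Write $f=U^p>0$ and $\Phi=\sigma_k(\Lambda)-f$. We claim that $\Phi'<0$ at every
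point where $\Lambda\in\Gamma_k$ and $\Phi=0$.

The entries $b_i=y\kappa_i$ satisfy $yb_i'=y'b_i-\theta_1b_i^2$. By homogeneity,
$\sum_{i\ge2}b_i\,\partial\sigma_k/\partial b_i=k\sigma_k-y'F$. At such a point,
therefore,
\[
 y\Phi'=\bigl(yy''-(y')^2\bigr)F(\Lambda)+ky'f-yf'-\theta_1Q(\Lambda).
\]
Let $\Lambda_0=(y',\mu,\dots,\mu)$ be the vector in \eqref{eq:model}. It corresponds
to $\kappa=1/(\theta r)$, which solves $\kappa'=-\theta\kappa^2$. Since
$\sigma_k(\Lambda_0)\equiv f$, the same computation gives
\[
 0=\bigl(yy''-(y')^2\bigr)F(\Lambda_0)+ky'f-yf'-\theta Q(\Lambda_0).
\]
Subtract these equations and apply Lemma~\ref{lem:cone}. Using
$\theta k/(n-k)=\omega$ and \eqref{eq:convex}, we obtain
\[
 y\Phi'\le\bigl(yy''-(1+\omega)(y')^2\bigr)\bigl(F(\Lambda)-F(\Lambda_0)\bigr)
 -(\theta_1-\theta)Q(\Lambda)<0 .
\]

Because $f>0$, we have $\K(f)\subset\Gamma_k$. The claim thus gives
$\Lambda\in\K^\circ(f)$ on an interval to the left of $t$. If this inclusion first
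failed at some $r_0\in[s,t)$, then $\Lambda(r_0)\in\Gamma_k$, $\Phi(r_0)=0$, and
$\Phi'(r_0)\ge0$. This contradicts the claim.
\end{proof}

\subsection{Improvement of the Lipschitz constant}
We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $w$
be continuous, and suppose that $w(x')-w(x)-\varphi(x',x)$ has a local maximum at
$(x_1,x_0)$, where $\varphi$ is $C^2$. Put $B=D^2\varphi(x_1,x_0)$. For every
$\eps>0$, there are symmetric matrices $M_0,M_1$ such that
\begin{gather*}
 (D_{x'}\varphi,M_1)\in\bar J^{2,+}w(x_1),\qquad
 (-D_x\varphi,M_0)\in\bar J^{2,-}w(x_0),\\
 \diag(M_1,-M_0)\preceq B+\eps B^2 .
\end{gather*}

\begin{lemma}\label{lem:improve}
Suppose that $U=U_{a,N}$ has $R<\infty$ and satisfies \eqref{eq:convex}. Let $u$ be
a solution with $\sup u<a$, and set $w=U^{-1}\circ u$. If $\Lip w<1/\theta$, then
$\Lip w\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the maximum point.}
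Suppose that
\[
 \delta=\sup_{x,x'}\bigl(w(x')-w(x)-|x'-x|\bigr)>0 .
\]
Since $0<w\le R$, a maximizing sequence has $|x'-x|\le R$ eventually. Replacing
$u$ by a limit of translates preserves the hypotheses and the value of $\delta$.
We may therefore assume that the supremum is attained at $(x',x)=(x_1,x_0)$. Put
\[
 s=w(x_0),\qquad t=w(x_1),\qquad d=|x_1-x_0| .
\]
Then $d>0$ and $0<s<t$. In particular $u(x_0)>0$, so $u>0$ by
Lemma~\ref{lem:height}, and $t<R$. The assumption on $\Lip w$ gives
$\theta(t-s)<d$. Choose $\theta_1>\theta$ such that
\[
 d_1:=\theta_1(t-s)<d .
\]

\smallskip\noindent
\emph{Step 2: the transverse curvatures.}
Let $e=(x_1-x_0)/d$, and let $P$ be the orthogonal projection onto $e^\perp$. For
$\varphi=|x'-x|$, we have
$B=d^{-1}\left(\begin{smallmatrix}P&-P\\-P&P\end{smallmatrix}\right)$ and
$B^2=2B/d$. Choose $\eps>0$ so small that $d_2:=d^2/(d+2\eps)>d_1$. The theorem on
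sums gives $(e,M_1)\in\bar J^{2,+}w(x_1)$ and $(e,M_0)\in\bar J^{2,-}w(x_0)$ with
\begin{equation}\label{eq:sums}
 M_1(\xi,\xi)-M_0(\eta,\eta)\le\frac{|P\xi-P\eta|^2}{d_2}
 \qquad(\xi,\eta\in\R^n).
\end{equation}
For $\xi\in e^\perp$, define
$K(\xi)=\sup_{\tau\in\R}M_1(\xi+\tau e,\xi+\tau e)$. Taking $\eta=0$ in
\eqref{eq:sums} shows that $K(\xi)\le|\xi|^2/d_2$. Thus $K$ is a finite quadratic
form on $e^\perp$, with eigenvalues $\hat\kappa_2,\dots,\hat\kappa_n<1/d_1$. In an
orthonormal basis consisting of $e$ and eigenvectors of $K$,
\begin{equation}\label{eq:M1}
 M_1\preceq\diag(0,\hat\kappa_2,\dots,\hat\kappa_n).
\end{equation}
Inequality \eqref{eq:sums} also gives $M_0(\eta,\eta)\ge K(\xi)-|\xi-P\eta|^2/d_1$
for every $\xi\in e^\perp$. The choice $\xi_i=\eta_i/(1-d_1\hat\kappa_i)$ yields
\begin{equation}\label{eq:M0}
 M_0\succeq\diag\Bigl(0,\frac{\hat\kappa_2}{1-d_1\hat\kappa_2},\dots,
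 \frac{\hat\kappa_n}{1-d_1\hat\kappa_n}\Bigr).
\end{equation}
The functions
\[
 \kappa_i(r)=\frac{\hat\kappa_i}{1-\theta_1(t-r)\hat\kappa_i}
\]
solve $\kappa_i'=-\theta_1\kappa_i^2$ on $[s,t]$. Their values at $t$ and at $s$
are the entries in \eqref{eq:M1} and \eqref{eq:M0}, respectively. Define
$\Lambda(r)$ as in Lemma~\ref{lem:riccati}.

\smallskip\noindent
\emph{Step 3: the equation at the two points.}
We have $u=U(w)$, and $U$ is smooth with $-1<U'<0$ on $(0,R)$. Thus a superjet
$(e,M)$ of $w$ gives the subjet $(U'e,\,U'M+U''e\otimes e)$ of $u$, and a subjet
of $w$ gives a superjet of $u$ in the same way. For the gradient $U'e$, the matrix
$g^{-1/2}$ equals $W$ on $\R e$ and the identity on $e^\perp$. Since $y=-WU'$ and
$y'=-W^3U''$,
\[
 S(U'e,\,U'M+U''e\otimes e)=y'\,e\otimes e+y\,g^{-1/2}Mg^{-1/2}.
\]
At $x_1$, this matrix belongs to $\K(U(t)^p)$ by (V1), and it is at most
$\Lambda(t)$ by \eqref{eq:M1}. Hence $\Lambda(t)\in\K(U(t)^p)$, and
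Lemma~\ref{lem:riccati} gives $\Lambda(s)\in\K^\circ(U(s)^p)$. At $x_0$, the
corresponding matrix is at least $\Lambda(s)$ by \eqref{eq:M0}. It therefore
belongs to $\K^\circ(u(x_0)^p)$, contrary to (V2).
\end{proof}

\subsection{Lowering the profile}

\begin{proposition}\label{prop:slide}
Let $N>n$, and suppose that $R(a,N)<\infty$ for all $a\ge a_1>0$. Then every
solution $u$ satisfies $\sup u<a_1$ and $\Lip(U_{a_1,N}^{-1}\circ u)\le1$.
\end{proposition}

\begin{proof}
Write $U_a=U_{a,N}$. By Proposition~\ref{prop:convex}, all profiles with $a\ge a_1$
satisfy \eqref{eq:convex}. Let $H=\sup u$, which is finite by
Lemma~\ref{lem:height}, and define
\[
 J=\{a\ge a_1:\ H<a,\ \Lip(U_a^{-1}\circ u)\le1\}.
\]
For $a\ge a_1$ with $a>H$, and for $v\in[0,H]$, put
$\rho_a(v)=|U_a'|(U_a^{-1}(v))$. This function is positive and continuous in
$(a,v)$.

\smallskip\noindent
\emph{$J$ is nonempty.} For large $a$, we have $U_a^{-1}([0,H])\subset[a/2,2a]$.
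By Lemma~\ref{lem:large}, $\rho_a\to1$ uniformly as $a\to\infty$. Since
$\Lip u\le1$, we obtain $\Lip(U_a^{-1}\circ u)<1/\theta$ for large $a$.
Lemma~\ref{lem:improve} then gives $a\in J$.

\smallskip\noindent
\emph{$J$ is open in $[a_1,\infty)$.} If $a\in J$ and $b\ge a_1$ is close to $a$,
then $H<b$ and
\[
 \Lip(U_b^{-1}\circ u)\le\max_{[0,H]}\frac{\rho_a}{\rho_b}<\frac1\theta .
\]
Again Lemma~\ref{lem:improve} gives $b\in J$.

\smallskip\noindent
\emph{$J$ is closed.} If $a$ is a limit point of $J$, then $H\le a$ and
$\Lip(U_a^{-1}\circ u)\le1$. Suppose that $H=a$. A limit $\tilde u$ of translates
then satisfies $\tilde u(0)=a$ and $\Lip(U_a^{-1}\circ\tilde u)\le1$. Hence
$\tilde u(x)\ge U_a(|x|)$ near the origin, with equality there. With
$\lambda=y'(0)>0$, condition (V1) gives $\sigma_k(\lambda,\dots,\lambda)\ge a^p$.
But \eqref{eq:model} at $r=0$ gives
\[
 a^p=\sigma_k(\lambda,\lambda/\theta,\dots,\lambda/\theta)
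 >\sigma_k(\lambda,\dots,\lambda).
\]
This contradiction shows that $H<a$.

By connectedness, $J=[a_1,\infty)$.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\subsection{The Liouville dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Lemma~\ref{lem:height} excludes nonzero solutions when $n\le2k$. Let $n>2k$, and
choose $a_j\downarrow a_*$ with $a_j>a_*$. Then $R(a,n)<\infty$ for all $a\ge a_j$.
The set $\{R<\infty\}$ is open, and by Lemma~\ref{lem:large} it contains all
$(a,N)$ with $a$ large. By compactness, there is $N_j\in(n,n+1/j)$ such that
$R(a,N_j)<\infty$ for all $a\ge a_j$. Proposition~\ref{prop:slide} gives, for every
solution $u$,
\begin{equation}\label{eq:approx}
 \sup u<a_j,\qquad \Lip\bigl(U_{a_j,N_j}^{-1}\circ u\bigr)\le1 .
\end{equation}
Hence $u\le a_*$. If $p\le p_*$, Proposition~\ref{prop:threshold} gives $a_*=0$,
so $u\equiv0$. If $p>p_*$, the same proposition provides the positive solution
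$U_*(|x|)$.
\end{proof}

\subsection{The optimal estimates and the equality case}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(ii) and (iii)]
Let $u\not\equiv0$. Then $0<u\le a_*$ by Lemma~\ref{lem:height} and
\eqref{eq:approx}. The profiles $U_{a_j,N_j}$ converge locally uniformly to $U_*$,
which is a strictly decreasing bijection from $[0,\infty)$ onto $(0,a_*]$. Their
inverses therefore converge pointwise on $(0,a_*]$, and \eqref{eq:approx} gives
\eqref{eq:two-point}. Writing $u=U_*(U_*^{-1}\circ u)$ gives \eqref{eq:gradient}.
The maximum defining $W_*$ exists because $y$ is continuous and tends to zero at
infinity.

Suppose now that $u(x_0)=a_*$, and put $V(x)=U_*(|x-x_0|)$. By
\eqref{eq:two-point}, $u\ge V$, with equality at $x_0$. We apply Hopf's argument.
If $u\not\equiv V$, there are a ball $B_\rho(x_1)$ and a point $z$ on its boundary
such that $u(z)=V(z)$ and $u>V$ on $\overline{B_\rho(x_1)}\setminus\{z\}$. Set
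\[
 \phi(x)=e^{-L|x-x_1|^2}-e^{-L\rho^2}.
\]
Since $\lambda(A[V])\in\Gamma_k$,
\[
 \frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}\sigma_k(A[V+\eps\phi])
 =-a^{ij}\phi_{ij}+b^i\phi_i,
\]
where the coefficients are continuous and $(a^{ij})$ is positive definite. For
large $L$, this expression is negative on $\overline{B_{\rho/2}(z)}$. For small
$\eps>0$, it follows that $V+\eps\phi$ is strictly spacelike and
$\sigma_k(A[V+\eps\phi])<V^p\le u^p$ on this ball. Also, $u-V-\eps\phi$ is positive
on $\partial B_{\rho/2}(z)$ for small $\eps$, and it vanishes at $z$. It therefore
has an interior minimum, contrary to (V1).
\end{proof}

\subsection{The range of central values}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i)]
By part~(ii) and Proposition~\ref{prop:threshold}, it remains to prove that
$R(b,n)=\infty$ for $0<b<a_*$. Suppose not, and choose $N>n$ with $R(b,N)<\infty$.

Along any profile, regard $E=W-1$, $\lambda=y'$, and $\mu=y/(\theta r)$ as
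functions of the height $v=U(r)$. By \eqref{eq:ode} and \eqref{eq:model},
\begin{equation}\label{eq:height-system}
 E_v=-\lambda,\qquad
 \mu_v=\frac{\mu(\theta\mu-\lambda)}{Z(E)},\qquad
 \lambda=\frac{v^p\mu^{1-k}}{\binom{n-1}{k-1}}-\frac{n-k}{k}\mu,
\end{equation}
where $Z(E)=E(E+2)/(E+1)$. Below the top of the profile,
$\theta\mu-\lambda=(1-\ell)y/r>0$. In the last formula of
\eqref{eq:height-system}, $\lambda$ has negative derivative with respect to $\mu$.

Let $(E,\lambda,\mu)$ belong to $U_{b,N}$. Let $(E_*,\lambda_*,\mu_*)$ belong to
$U_*$, for which $\theta=1$, and set $E_*(0)=0$. For $s\ge s_0:=a_*/b>1$, define
\[
 E^s(v)=s^{1+p/k}E(v/s),\qquad (\lambda^s,\mu^s)(v)=s^{p/k}(\lambda,\mu)(v/s).
\]
These functions satisfy the first and third equations of
\eqref{eq:height-system}. Since $Z(E)/E$ is decreasing and $\theta<1$,
\begin{equation}\label{eq:strict}
 \mu^s_v=\frac{\mu^s(\theta\mu^s-\lambda^s)}{s^{1+p/k}Z(E(v/s))}
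 <\frac{\mu^s(\mu^s-\lambda^s)}{Z(E^s)}\qquad(0<v<sb).
\end{equation}

Because $R(b,N)<\infty$, we have $E(0)>0$. Hence $E^s>E_*$ on $[0,a_*]$ for large
$s$. For $s=s_0$, both functions vanish at $v=a_*$, and at that point
\[
 \sigma_k(\lambda^s,\lambda^s/\theta,\dots,\lambda^s/\theta)
 =a_*^p=\sigma_k(\lambda_*,\dots,\lambda_*).
\]
Thus $\lambda^{s_0}(a_*)<\lambda_*(a_*)$, and $E^{s_0}<E_*$ just below $a_*$. By
continuity, $\min_{[0,a_*]}(E^s-E_*)=0$ for some $s>s_0$. The minimum is interior,
since at both endpoints $E^s>0=E_*$. At the minimum point, $E^s=E_*$ and
$\lambda^s=\lambda_*$, so $\mu^s=\mu_*$. Then \eqref{eq:strict} gives
$\mu^s_v<(\mu_*)_v$. By \eqref{eq:height-system}, $(E^s-E_*)_{vv}<0$ there, which
is impossible at a minimum.
\end{proof}

\subsection{Geometric consequence}

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
We use the standard graph representation, as in the proof of
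\cite[Corollary 1.3]{SZ}. The spatial projection $\Sigma\to\R^n$ is a local
diffeomorphism that does not decrease lengths. Since $\Sigma$ is complete, the
projection is a covering, and hence a diffeomorphism. Thus $\Sigma$ is the graph of
a strictly spacelike $C^2$ solution of \eqref{eq:main}, and
Theorems~\ref{thm:optimal} and~\ref{thm:liouville} apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} B. Andrews and C. Xiong,
\emph{Gradient estimates via two-point functions for elliptic equations on
manifolds}, arXiv:1808.09615.

\bibitem{Azz} A. Azzollini,
\emph{On a prescribed mean curvature equation in Lorentz--Minkowski space},
J. Math. Pures Appl. \textbf{106} (2016), 1122--1140.

\bibitem{BDD} D. Bonheure, C. De Coster, and A. Derlet,
\emph{Infinitely many radial solutions of a mean curvature equation in
Lorentz--Minkowski space}, Rend. Istit. Mat. Univ. Trieste \textbf{44} (2012),
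259--284.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck,
\emph{The Dirichlet problem for nonlinear second order elliptic equations, III},
Acta Math. \textbf{155} (1985), 261--301.

\bibitem{NLS} \emph{Classification of positive solutions of the planar cubic
Schr\"odinger equation decaying in one direction}, preprint, arXiv:2612.16302.

\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DFGQ} W. Dai, J. Fu, C. Gui, and G. Qin,
\emph{Optimal rigidity results for the $k$-Hessian equation of Lane--Emden type},
arXiv:2608.04422.

\bibitem{EM} J. M. Espinar and D. A. Mar\'in,
\emph{Extremal domains in $\mathbb S^2$: geometric and analytic methods},
arXiv:2410.23777.

\bibitem{IL} H. Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial
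differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{Lu} Z. Lu,
\emph{Logarithmic gradient estimate and universal bounds for semilinear elliptic
equations revisited}, arXiv:2308.14026.

\bibitem{Luo} H. Luo,
\emph{Uniqueness and nondegeneracy of ground states for the pure-power
Born--Infeld equation}, arXiv:2611.13735.

\bibitem{MWWY} X.-N. Ma, T. Wu, W. Wu, and B. Yu,
\emph{Liouville rigidity and universal spacelikeness estimates for a Lorentzian
prescribed mean curvature equation}, arXiv:2608.07231.

\bibitem{Mod} L. Modica,
\emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations},
Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{SZ} S. Shi and Y. Zhang,
\emph{Universal spacelikeness estimates and Liouville rigidity for Lorentzian
$\sigma_k$ curvature equations}, arXiv:2609.25170.

\bibitem{Wang} X.-J. Wang,
\emph{The $k$-Hessian equation}, Geometric Analysis and PDEs, Lecture Notes in
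Math. 1977, Springer, 2009, 177--252.

\end{thebibliography}
\end{document}
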